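\documentclass[11pt]{amsart}
\usepackage[left=2.2cm,tmargin=2.5cm,bmargin=2.5cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{The largest sets of unit fractions without two members whose average is a unit fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest subset of $\{1,\dots,N\}$ in which no two distinct elements $a,b$ satisfy $a+b\mid 2ab$ has size $\alpha N+O(N/(\log N)^{\theta})$. Here $\alpha$ is a computable constant, strictly larger than the density of Sawin's construction, and $\theta=0.003338\ldots$ is explicit. We prove that this exponent is best possible. The same formula, with the same optimal exponent, holds when $a+b\mid ab$ is forbidden. In that case the constant exceeds $1/2$, which answers a question of Erd\H{o}s and Graham.
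\end{abstract}

\maketitle

For a positive integer $k$, let $f_k(x)$ be the largest size of a set of positive integers up to $x$ in which $a+b\nmid kab$ for all distinct members $a,b$. Erd\H{o}s and Graham~\cite[p.~37]{EG} raised two questions: is $f_2(N)=o(N)$, and is $f_1(N)$ substantially larger than the bound $\lceil N/2\rceil$ given by the odd numbers? Sawin~\cite{Sawin} settled the first by proving that $f_2(N)\geq |A_N|>cN$ for some $c>0$ and all large $N$. His set $A_N$ consists of those $a\leq N$ such that every $b\leq N$ with $b\neq a$ and $a+b\mid 2ab$ has more prime factors than $a$, counted with multiplicity.

We replace this lower bound by an asymptotic formula, and find the exact exponent of its error term. Put $Q(x)=x\log x-x+1$. Let $\xi=0.5271\ldots$ be the unique positive solution of
\begin{equation}\label{xi}
\xi+\xi(1+2\xi)\log(2+1/\xi)=2,
\end{equation}
and set $\lambda=\xi+2\xi^2=1.0828\ldots$ and $\theta=Q(\lambda)=0.003338\ldots$.

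\begin{thm}\label{main}
For every positive integer $k$ there is a computable constant $\alpha_k>0$ with the following properties.
\begin{enumerate}
\item For $N\geq2$ we have
\[ f_k(N)=\alpha_kN+O_k\Bigl(\frac{N}{(\log N)^{\theta}}\Bigr).\]
\item We have $\alpha_2>\limsup_{N\to\infty}|A_N|/N$. If $\gcd(k,6)=1$, and in particular if $k=1$, then $\alpha_k>\frac12$.
\item If $k\not\equiv3\pmod 6$, and in particular if $k=1$ or $2$, then the exponent $\theta$ cannot be increased. In fact, as $X\to\infty$,
\[ \frac1{\log X}\int_1^X\Bigl(\frac{f_k(x)}{x}-\alpha_k\Bigr)\frac{dx}{x}=(\log X)^{-\theta+o(1)}.\]
Moreover, $f_k(x)=\alpha_kx+x(\log x)^{-\theta+o(1)}$ as $x\to\infty$ with $\log\log x$ outside a set of real numbers of upper density at most $\theta$.
\end{enumerate}
\end{thm}

Thus $\alpha_2$ is the supremum of the constants that any construction can give, and Sawin's set does not attain it. Two things are left open. We obtain no numerical value for $\alpha_k$; by (3), the convergence of $f_k(N)/N$ is far too slow to be useful for this. We also do not know whether the exceptional set in the last assertion can be removed.

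In terms of unit fractions, $k=2$ forbids $\frac12(\frac1a+\frac1b)$ from being a unit fraction, and $k=1$ does the same for $\frac1a+\frac1b$. Part (2) therefore also improves the lower bound that \cite{Sawin} gives for Korsky's problem~\cite{Korsky} on sets of unit fractions without three-term progressions. The case $k=1$ was left open in \cite{Sawin}; for this case van Doorn proved $f_1(N)\leq(\frac{25}{28}+o(1))N$ (see \cite{Bloom}). I recall an online announcement by D.~Della Pietra of a bound $f_1(N)\geq(\frac12+c)N$. I have not been able to consult it, and claim no priority for that inequality.

To explain the proof, join $a$ to $b$ when $a+b\mid kab$, and call the edge long if the reduced fraction $a/b$ has large height. The integers with about $\lambda\log\log y$ prime factors below $y$ have density about $(\log y)^{-\theta}$. Equation \eqref{xi} says that such an integer has about one neighbour of the same kind at height $y$. This allows us to destroy all long edges by deleting few vertices, after which the problem splits into independent pieces. That gives (1).

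The main difficulty is (3), since we do not know what the extremal sets look like. We construct a set of integers whose whole neighbourhood along short edges is much smaller than the set itself. Any set can be enlarged by inserting these integers and deleting their neighbours, which already gives (2). By prescribing the distribution of their prime factors, we can also arrange that they span a large matching of slightly longer edges. An extremal set misses one end of each edge of the matching, so the long edges cause a definite loss. Finally, an average over dilations turns this loss into a lower bound for $f_k(x)/x-\alpha_k$.

Several ideas are borrowed. The change of variables in Lemma~\ref{param}, the restriction to integers with no small prime factors and a regular number of larger ones, and the use of exponential weights come from \cite{Sawin}, where the strategy is traced to the thesis of Stef. Factoring integers into smooth and rough parts to obtain a limiting density goes back at least to Graham, Witsenhausen and Spencer~\cite{GWS}; see \cite{Davis} for a recent relative. A reduction to finitely many primitive configurations, by discarding a set of small density, is used for progressions of squares in \cite{HMPY}. The second moment in Lemma~\ref{matching} follows the method of Maier and Tenenbaum~\cite{MT} and Ford~\cite{Ford} for close divisors. The weights in Lemmas~\ref{abel} and~\ref{monotone} are akin to those used for primitive sets in \cite{ABL}.

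\section{Proof}

Fix $k$ and write $f=f_k$. Implied constants may depend on $k$, and later on a fixed integer $h$. Distinct positive integers $a,b$ are \emph{adjacent}, or form an \emph{edge}, if $a+b\mid kab$. A set containing no edge is \emph{independent}. An integer is \emph{$y$-smooth} if all its prime factors are at most $y$, and \emph{$y$-rough} if none are. The letters $\sigma,\sigma',\tau,\tau',\ell$ denote integers. We put $Y_\sigma=\exp(e^\sigma)$, and let $\Omega_\sigma(n)$ count the prime factors $p\leq Y_\sigma$ of $n$ with multiplicity. We use Mertens' estimate $\sum_{p\leq Y_\sigma}1/p=\sigma+O(1)$ without comment, and read $0\log0$ as $0$.

\begin{lemma}\label{param}
Let $a\neq b$, $g=\gcd(a,b)$, $u=a/g$ and $v=b/g$. Then $a,b$ are adjacent if and only if $u+v\mid kg$. In that case there is a positive integer $d$ with
\[ ka=du(u+v),\qquad kb=dv(u+v),\]
and $d\leq 2kN/(u+v)^2$ if $a,b\leq N$.
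\end{lemma}

\begin{proof}
Adjacency means that $u+v\mid kguv$, and $u+v$ is coprime to $uv$. Take $d=kg/(u+v)$, and note that $d(u+v)^2=k(a+b)$.
\end{proof}

The \emph{level} of the edge is the integer $\sigma\geq1$ with $Y_{\sigma-1}<u+v\leq Y_\sigma$. By Lemma~\ref{param}, if $\{a,b\}$ is an edge then $\{ma,mb\}$ is an edge of the same level. Conversely, if $\{ma,mb\}$ is an edge of level at most $\sigma$ and $m$ is $Y_\sigma$-rough, then $\{a,b\}$ is an edge.

We need four standard results.
\begin{enumerate}
\item[(A)] If $g$ is completely multiplicative and $0\leq g(p)\leq\frac32$, then $\sum_{n\leq x}g(n)\ll x\exp\sum_{p\leq x}\frac{g(p)-1}{p}$ \cite[Theorem III.3.5]{Ten}.
\item[(B)] Let $2\leq y\leq x$ and $E=\sum_{p\leq y}1/p$. For $j\leq\frac32E$, the number of $n\leq x$ with exactly $j$ prime factors $p\leq y$, counted with multiplicity, is $O(xe^{-E}E^j/j!)$. This is due to Hal\'asz; see \cite[Theorem 08]{HT}.
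\item[(C)] For $2\leq y\leq N$ and any set $\mathcal J$ of $y$-smooth numbers, the proportion of $n\leq N$ whose $y$-smooth part lies in $\mathcal J$ is $\prod_{p\leq y}(1-\frac1p)\sum_{s\in\mathcal J}\frac1s+O(e^{-c\log N/\log y})$, with $c>0$ absolute \cite{TenK}.
\item[(D)] In a sieve of bounded dimension by primes up to $Z\leq D$, the number of survivors is at most a constant times the expected number, plus the sum of the absolute remainders to squarefree moduli up to $D$. The corresponding lower bound holds if $\log D/\log Z$ exceeds a constant depending on the dimension condition \cite[Fundamental Lemma 6.3]{IK}.
\end{enumerate}

\begin{lemma}\label{forms}
Let $\phi_1,\dots,\phi_r$, with $r\leq4$, be pairwise non-proportional primitive integral linear forms in two variables. Let $\mathfrak d$ be the absolute value of the product of their pairwise determinants. Let $g_1,\dots,g_r$ be completely multiplicative with values in $[0,1]$. If $X_1,X_2\geq Z\geq2$, then
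\[ \sum_{\substack{1\leq x\leq X_1,\ 1\leq z\leq X_2\\ \text{all }\phi_i(x,z)>0}}\ \prod_{i}g_i(\phi_i(x,z))\ll X_1X_2(\log\log16\mathfrak d)^4\exp\Bigl(\sum_i\sum_{p\leq Z}\frac{g_i(p)-1}{p}\Bigr).\]
\end{lemma}

\begin{proof}
For primes $p\leq Z^{1/5}$ not dividing $6\mathfrak d$, mark each pair $(i,p)$ independently with probability $1-g_i(p)$. The summand is at most the probability that $p\nmid\phi_i(x,z)$ for every marked pair.

Fix a marking. If $j$ pairs involving $p$ are marked, we are removing $j$ distinct lines from $\mathbb F_p^2$, which leaves a proportion $(1-1/p)^j(1+O(p^{-2}))$. The remainder to modulus $q$ is $O(q^2X_1X_2/Z)$. By (D) with $D=Z^{1/5}$, there are $O(X_1X_2\prod_{(i,p)\text{ marked}}(1-1/p))$ survivors. Now take expectations. Restoring the omitted primes costs a factor $O(\prod_{p\mid\mathfrak d}(1-1/p)^{-4})\ll(\log\log16\mathfrak d)^4$.
\end{proof}

For $0\leq t\leq1$ and $\mu=t+2t^2$, put $\mathcal E(t)=2t+2t^2-3-2\mu\log t$. This will be the exponent in our counts of edges. We have
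\begin{equation}\label{degree}
\mathcal E(t)+Q(\mu)=t-2+\mu\log(2+1/t),
\end{equation}
so \eqref{xi} says that $\mathcal E(\xi)=-\theta$.

\begin{lemma}\label{cover}
For all $N,\tau\geq1$, there is a set of $O(N\tau^{-1/3}e^{-\theta\tau})$ integers which meets every edge in $[1,N]$ of level greater than $\tau$.
\end{lemma}

\begin{proof}
It suffices to meet the edges of each level $\sigma$ with $O(N\sigma^{-1/3}e^{-\theta\sigma})$ integers. We may assume that $\sigma$ is large and that $Y_{\sigma-1}<2N$. Then $\sum_{p\leq\min(N,Y_\sigma)}1/p=\sigma+O(1)$.

Put $j_0=\lambda\sigma-\log\sigma$, and take first all $n\leq N$ with $\Omega_\sigma(n)>j_0$. We count these by (B) and Stirling's formula, using (A) with $g=(3/2)^{\Omega_\sigma}$ beyond the range of (B). Their number is
\[ \ll N\sigma^{-1/2}\lambda^{\log\sigma}e^{-Q(\lambda)\sigma}+Ne^{-Q(3/2)\sigma}\ll N\sigma^{-1/3}e^{-\theta\sigma}.\]

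Now let $g=\xi^{\Omega_\sigma}$. Every remaining edge has $g(a)g(b)\geq\xi^{2j_0}$. By Lemma~\ref{param}, the number of remaining edges of level $\sigma$ is
\[ \ll\xi^{-2j_0}\sum_{Y_{\sigma-1}<u+v\leq Y_\sigma}g(u)g(v)g(u+v)^2\sum_{d\leq2kN/(u+v)^2}g(d)^2.\]
Split this into $O(e^\sigma)$ dyadic ranges $X<u+v\leq2X$, and put $D=2kN/X^2$, which we may assume is at least $1$. By Lemma~\ref{forms} and (A), one range contributes to the double sum
\[ \ll Ne^{(2\xi+\xi^2-3)\sigma}\bigl(e^{(\xi^2-1)\sigma}+(\log2D)^{\xi^2-1}\bigr).\]
The values of $D$ form a geometric progression, so the last factor sums to $O(e^{\xi^2\sigma})$. Hence there are $O(N\sigma^{2\log\xi}e^{\mathcal E(\xi)\sigma})$ remaining edges. As $2\log\xi<-1$ and $\mathcal E(\xi)=-\theta$, we can afford to take one end of each.
\end{proof}

\begin{lemma}\label{asymptotic}
There is a computable constant $\alpha=\alpha_k$ with $f(N)=\alpha N+O(N/(\log N)^\theta)$.
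\end{lemma}

\begin{proof}
Let $y=Y_\tau\leq N$. Let $F(x)$ be the largest size of an independent set of $y$-smooth numbers up to $x$, and let $M$ be the sum of $F(N/m)$ over all $y$-rough $m\leq N$. Sorting an independent set by the $y$-rough parts of its elements shows that $f(N)\leq M$.

Conversely, for each such $m$ take a set attaining $F(N/m)$, multiply it by $m$, and form the union. The ends of an edge of level at most $\tau$ have the same $y$-rough part, and their $y$-smooth parts are adjacent. So the union has no such edge, and Lemma~\ref{cover} gives $f(N)\geq M-O(N\tau^{-1/3}e^{-\theta\tau})$.

Let $\mathcal J$ be the set of integers at which $F$ jumps. All jumps have size $1$, so $M$ counts the $n\leq N$ whose $y$-smooth part is in $\mathcal J$. By (C), there is a number $\alpha(\tau)$ independent of $N$ with
\[ f(N)/N=\alpha(\tau)+O\bigl(\tau^{-1/3}e^{-\theta\tau}+e^{-c\log N/\log y}\bigr).\]
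Letting $N$ and then $\tau$ tend to infinity shows that $f(N)/N$ has a limit $\alpha$, and that $\alpha-\alpha(\tau)\ll\tau^{-1/3}e^{-\theta\tau}$. Since $2\theta<1/3$, the choice $\tau=\lfloor\log\log N-2\log\log\log N\rfloor$ gives the stated error term. It also shows that $\alpha$ is computable, since $f$ is.
\end{proof}

We turn to the construction of sets with few neighbours. Fix a positive integer $h$. The construction depends on integers $\ell<\tau\leq\tau'$ and a function $\mu$ on $(0,\tau']$, chosen in one of two ways.
\begin{enumerate}
\item[(I)] The integer $\ell$ is large, $\tau'=\tau>\ell$ is arbitrary, and $\mu$ equals $0$ on $(0,\ell]$ and $1$ on $(\ell,\tau]$.
\item[(II)] The integer $\tau$ is large, $\ell=\lfloor\tau^{3/4}\rfloor$, $\tau'=\tau+1000\ell$, and $\mu$ equals $0,1,\lambda,3$ respectively on
\[ (0,\ell],\qquad(\ell,1000\ell],\qquad(1000\ell,\tau],\qquad(\tau,\tau'].\]
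\end{enumerate}
In both cases $Y_\ell\geq2kh$, and $N$ is sufficiently large in terms of all these parameters. Implied constants do not depend on $\ell$ or $\tau$.

Let $R$ be the set of $Y_\ell$-rough integers $m\in(\frac N{h+1},\frac Nh]$ such that
\begin{equation}\label{tube}
\Bigl|\Omega_\sigma(m)-\int_0^\sigma\mu\Bigr|\leq\sigma^{2/3}\qquad(\ell<\sigma\leq\tau').
\end{equation}
The \emph{block} of $m\in R$ is $\{m,2m,\dots,hm\}$. The blocks are disjoint, and $im,jm$ are adjacent exactly when $i,j$ are, for $i,j\leq h$. Let $\partial$ be the set of $b\leq N$ joined by an edge of level at most $\tau$ to an element of some block not containing $b$. Put
\[ P=\exp\Bigl(-\int_0^{\tau'}Q(\mu)\Bigr),\]
which is roughly the density of $R$. We have $P=e^{-\ell}$ in case (I), and $P=\exp(-\theta\tau+O(\ell))$ in case (II).

A \emph{step function} will mean a bounded nonnegative function $\gamma$ that is constant on each of the intervals used to define $\mu$. We write $\gamma_p=\gamma(\log\log p)$. Let $G_{\gamma,\sigma}$ be the completely multiplicative function equal to $\gamma_p$ at the primes $2kh<p\leq Y_\sigma$, and to $1$ at other primes. If $\gamma\leq2$, its mean value is $O(\exp\int_0^\sigma(\gamma-1))$. Here and below we use that the multiplicities of finitely many primes in an integer are independent geometric variables with respect to natural density.

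\begin{lemma}\label{boundary}
There is a constant $c>0$ such that $|\partial|\leq e^{-c\ell}PN$ in both cases.
\end{lemma}

\begin{proof}
Suppose that $a=jm$ lies in a block and is adjacent to $b\leq N$ outside that block. The level of this edge exceeds $\ell$. Otherwise $u$ would be coprime to $m$, so $m$ would divide $b=av/u$, whereas $b<(h+1)m$.

Fix $\ell<\sigma\leq\tau$, and let $\partial_\sigma$ be the part of $\partial$ arising from edges of level $\sigma$. Put $K=\sigma^{2/3}$ in case (I) and $K=\tau^{2/3}$ in case (II). Call $n$ \emph{compatible} if
\[ \Bigl|\Omega_{\sigma'}(n)-\Omega_\sigma(n)-\int_\sigma^{\sigma'}\mu\Bigr|\leq2(\sigma')^{2/3}\qquad(\sigma<\sigma'\leq\tau').\]
This depends only on the primes above $Y_\sigma$, at which $m,a,b,d$ all agree. So $b$ and $d$ are compatible. The density $\pi$ of compatible integers satisfies
\begin{equation}\label{pi}
\pi\leq\exp\Bigl(-\int_\sigma^{\tau'}Q(\mu)+O(K)\Bigr).
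\end{equation}
This is trivial in case (I). In case (II), the function $G_{\mu,\tau'}/G_{\mu,\sigma}$, formed using only the primes in $(Y_\sigma,Y_{\tau'}]$, has mean $O(\exp\int_\sigma^{\tau'}(\mu-1))$. It equals $\exp(\int_\sigma^{\tau'}\mu\log\mu+O(K))$ on compatible integers, and \eqref{pi} follows.

We will choose $\kappa>0$ and a step function $\gamma$ with values in $[\xi,1]$ and $\gamma^{-\kappa}\leq2$. Put $\beta=\mu/(1+2\gamma)$, which is less than $1$ on $(0,\sigma]$. Put $U=G_{\beta,\sigma}$ and $W=G_{\gamma,\sigma}$. By \eqref{tube} we have $U(ka)=U(m)=\exp(\int_0^\sigma\mu\log\beta+O(K))$. Lemma~\ref{param} now gives
\[ \sum_{b\in\partial_\sigma}W(b)\leq e^{-\int_0^\sigma\mu\log\beta+O(K)}\sum_{Y_{\sigma-1}<u+v\leq Y_\sigma}U(u)W(v)(UW)(u+v)\sum_{\substack{d\leq2kN/(u+v)^2\\ d\text{ compatible}}}(UW)(d).\]
Since $N$ is large, the inner sum is $O(N\pi(u+v)^{-2}\exp\int_0^\sigma(\beta\gamma-1))$ by independence. We apply Lemma~\ref{forms} to each of the $O(e^\sigma)$ dyadic ranges of $u+v$. The total exponent is the integral of
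\[ -\mu\log\beta+(\beta\gamma-1)+1+(\beta+\gamma+\beta\gamma-3)=\gamma-2+\mu\log(1+2\gamma)-Q(\mu).\]
Thus
\[ \sum_{b\in\partial_\sigma}W(b)\leq N\pi\exp\Bigl(\int_0^\sigma\bigl(\gamma-2+\mu\log(1+2\gamma)-Q(\mu)\bigr)+O(K)\Bigr).\]
Summing instead over all compatible $b\leq N$, we get
\[ \sum_{b\in\partial_\sigma}W(b)^{-\kappa}\ll N\pi\exp\int_0^\sigma(\gamma^{-\kappa}-1).\]
By H\"older's inequality, $|\partial_\sigma|^{1+\kappa}\leq(\sum W(b))^\kappa\sum W(b)^{-\kappa}$. Together with \eqref{pi}, this yields
\begin{equation}\label{holder}
|\partial_\sigma|\leq NP\exp\Bigl(\frac1{1+\kappa}\int_0^\sigma\Psi(\mu,\gamma,\kappa)+O(K)\Bigr),
\end{equation}
where
\[ \Psi(\mu,\gamma,\kappa)=\kappa\bigl(\gamma-2+\mu\log(1+2\gamma)\bigr)+\gamma^{-\kappa}-1+Q(\mu).\]
We always take $\gamma=1$ on $(0,\ell]$, where $\Psi(0,1,\kappa)=1-\kappa$.

Suppose first that we are in case (I), or in case (II) with $\sigma\leq1000\ell$. Take $\gamma=\frac34$ beyond $\ell$. The key numerical fact is that
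\[ \Psi(1,\tfrac34,1)=\log\tfrac52-\tfrac{11}{12}=0.91629\ldots-0.91666\ldots<0.\]
So for a fixed $\kappa$ slightly larger than $1$, both values of $\Psi$ are negative. The integral in \eqref{holder} is then at most $-c_1\sigma$ for some constant $c_1>0$.

In the remaining case, take $\gamma=\xi$ beyond $\ell$, and define $\kappa$ by $\xi^{-\kappa}=\lambda$. By \eqref{xi} we have $\xi-2+\lambda\log(1+2\xi)=\lambda\log\xi$, whence $\Psi(\lambda,\xi,\kappa)=0$. Consequently $\Psi(1,\xi,\kappa)\leq-\theta$, and the integral is at most $\ell-999\theta\ell<-2\ell$.

Now sum \eqref{holder} over $\sigma$. In case (I) we have $K=o(\sigma)$. In case (II) we have $K+\log\tau=o(\ell)$. Either way the lemma follows.
\end{proof}

\begin{lemma}\label{insert}
Let $A\subseteq[1,N]$ be independent, let $1\leq j\leq h$, and let $R'\subseteq R$. Suppose that for each $m\in R'$, the set $A$ contains neither $jm$ nor any neighbour of $jm$ in its block. Then $A'=(A\cup jR')\setminus\partial$ has no edge of level at most $\tau$, and $|A'|\geq|A|+|R'|-|\partial|$.
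\end{lemma}

\begin{proof}
An edge in $A'$ must contain some $jm$ with $m\in R'$, and its other end is outside the block of $m$. If the level were at most $\tau$, that end would lie in $\partial$. The bound on $|A'|$ is clear.
\end{proof}

\begin{lemma}\label{gain}
For each $h$ there is $c_h>0$ such that in case (I), for suitable fixed $\ell,\tau$ and all large $N$, the following holds. If $A$ satisfies the hypothesis of Lemma~\ref{insert} with $R'=R$, then $f(N)\geq|A|+c_hN$.
\end{lemma}

\begin{proof}
Among $Y_\ell$-rough integers, the mean of $e^{x\Omega_\sigma}$ is $O(\exp((e^x-1)(\sigma-\ell)))$ for $|x|\leq\frac12$. Taking $x=\pm\frac12\sigma^{-1/3}$ shows that \eqref{tube} fails at $\sigma$ with relative density $O(\exp(-\sigma^{1/3}/4))$. The sum of this over $\sigma>\ell$ is small, so $|R|\gg e^{-\ell}N$ uniformly in $\tau$.

By Lemma~\ref{boundary}, we can fix $\ell$ so that $|\partial|\leq|R|/4$ for every $\tau$ and all large $N$. Then we can fix $\tau$ so that the set in Lemma~\ref{cover} has at most $|R|/4$ elements. Deleting that set from $A'$ leaves an independent set with at least $|A|+|R|/2$ elements.
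\end{proof}

The next lemma is the reason for the last interval in case (II). The extra prime factors there create many edges of level just above $\tau$.

\begin{lemma}\label{matching}
In case (II), the set $R$ contains at least $NP\exp(-O(\tau^{2/3}))$ disjoint pairs $m\neq m'$ with $m+m'\mid2mm'$.
\end{lemma}

\begin{proof}
We write $\lesssim$, $\gtrsim$ and $\approx$ for estimates up to a factor $\exp(O(\tau^{2/3}))$. Integrals without limits are over $(0,\tau']$. Let $t$ be the step function with values $0,\frac12,\xi,1$, so that $\mu=t+2t^2$. Put $G=G_{t,\tau'}$ and $\mathcal E=\mathcal E(t)$. Set
\[ y=Y_{\tau'},\qquad X=y^{\tau^2},\qquad Z=X^{1/C},\]
where $C$ is a large absolute constant. Then $Z>y$ and $\log X\approx e^{\tau'}$.

A squarefree integer $n$ composed of primes in $(Y_\ell,y]$ has \emph{type $\gamma$} if
\[ \Bigl|\Omega_\sigma(n)-\int_0^\sigma\gamma\Bigr|\leq\tfrac13\sigma^{2/3}\qquad(\ell<\sigma\leq\tau').\]
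For $\gamma=t$ or $t^2$, this implies $G(n)\approx\exp\int\gamma\log t$ and $n\leq y^{O(\tau)}=X^{o(1)}$. A \emph{pattern} is a quadruple $(d,w,u,v)$ of pairwise coprime integers of types $t^2,t^2,t,t$.

Assign each prime $p\in(Y_\ell,y]$ independently to $d$, $w$, $u$, $v$, or none of them, with probabilities proportional to $t_p^2/p$, $t_p^2/p$, $t_p/p$, $t_p/p$, $1$. By Chernoff's bound, as in Lemma~\ref{gain}, we obtain a pattern with probability at least $\frac12$. A given quadruple has probability $\asymp G(d^2w^2uv)(dwuv)^{-1}\exp(-\int(2t+2t^2))$. Therefore
\begin{equation}\label{patterns}
\sum_{\text{patterns}}\frac1{dwuv}\gtrsim\exp\int(2t+2t^2-2\mu\log t).
\end{equation}

\smallskip
\emph{Constructing edges.} Consider tuples consisting of a pattern, $Z$-rough positive integers $x,x',z$ with $\gcd(xx',z)=1$, and an $X^2$-rough positive integer $n$, such that
\[ ux+vx'=2wz,\qquad X\leq ux<vx'\leq\min\bigl((1+\tfrac1{2h})ux,\ X^2\bigr),\]
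and such that
\[ m=dwu\cdot xzn,\qquad m'=dwv\cdot x'zn\]
both lie in $(\frac N{h+1},\frac Nh]$. Then $m,m'$ are distinct elements of $R$, and $m+m'=2dw^2z^2n$ divides $2mm'$.

Fix a pattern and a power of two $V\in[X,X^2/4]$, and require $V<ux\leq2V$. The point $(ux,vx')$ ranges over a lattice of index $2uvw$ in $\mathbb Z^2$, within a convex region of area $\gg V^2$ and diameter $O(V)$. We sieve these points by the primes up to $Z$.

Since $u,v,2w$ are pairwise coprime, none of $x,x',z$ vanishes identically on the plane $ux+vx'=2wz$ modulo a prime $p$. The proportion of this plane on which $p\nmid xx'z$ is $\frac14$ for $p=2$, and at least $(1-\frac1p)(1-\frac2p)$ otherwise. The remainder to modulus $q$ is $O(q^2V)$, since there are $q^2$ cosets to consider, each counted with error $O(V)$. By (D) with $D=X^{1/10}$, there are $\gg V^2/(uvw(\log X)^3)$ solutions in $Z$-rough $x,x',z$.

If a prime $p>Z$ divides both $z$ and $xx'$, then it divides both $ux$ and $vx'$. This excludes only $O(V^2/Z)$ solutions, which is negligible. For each remaining solution there are $\gg N/(dV^2\log X)$ choices of $n$. Summing over the $\gg\log X$ values of $V$ and using \eqref{patterns}, we find $\gtrsim N\exp\int\mathcal E$ tuples.

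Colour the primes in $(Z,X^2]$ red or blue at random. Keep a tuple if all prime factors of $xx'$ are red and all prime factors of $z$ are blue. Since $xx'z$ has $O(1)$ prime factors, some colouring keeps a proportion $\gg1$ of the tuples, and we fix it. For a kept tuple, $m$ determines $dwu,x,z,n$, and $m'$ determines $dwv,x',z,n$. Together they determine $u/v$, hence $u$ and $v$, and then $w$ and $d$. So the pairs $\{m,m'\}$ form a graph on $R$ with $E$ edges, where
\begin{equation}\label{first}
E\gtrsim N\exp\int\mathcal E.
\end{equation}

\smallskip
\emph{Counting pairs of edges.} Let $T$ be the number of ordered pairs of distinct edges of this graph with a common vertex. Write that vertex as $sxzn$, where $s$ is its $y$-smooth part and $x,z$ are its red and blue parts. Patterns are symmetric in $u,v$, so whichever end this vertex is, each edge at it gives a factorization $s=dwu$ into types $t^2,t^2,t$ such that:
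\begin{itemize}
\item $X\leq ux\leq X^2$ and $\frac12\leq ux/(wz)\leq2$;
\item $2wz-ux$ is positive and its $y$-smooth part has type $t$.
\end{itemize}
The factorization determines the other end, which is $dw(2wz-ux)zn$. Two distinct edges therefore give distinct factorizations with
\begin{equation}\label{close}
s=dwu=d'w'u',\qquad\frac14\leq\frac{uw'}{u'w}\leq4.
\end{equation}

Fix these factorizations. The forms $x$, $z$, $2wz-ux$, $2w'z-u'x$ are primitive and pairwise non-proportional, with $\log\log16\mathfrak d\ll\tau$. In a dyadic range $V<ux\leq2V$, apply Lemma~\ref{forms} with $X_1=2V/u$ and $X_2=4V/w$. We take $g_1=g_2$ to be the indicator of the $Z$-rough numbers, and $g_3=g_4=G$. As $G\approx\exp\int t\log t$ at the values of the last two forms, the number of possible $(x,z)$ is
\[ \lesssim\frac{V^2}{uw(\log X)^2}\exp\Bigl(-2\int Q(t)\Bigr).\]
Each has $xz\gg V^2/(uw)$ and allows $O(N/(sxz\log X))$ values of $n$. Summing over $V$ gives
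\begin{equation}\label{T}
T\lesssim N\,\Sigma\exp\int(-2-2Q(t)),
\end{equation}
where $\Sigma$ is the sum of $1/s$ over the pairs of distinct factorizations \eqref{close} of the stated types.

To bound $\Sigma$, let $p_0$ be the largest prime placed differently in the two factorizations. Consider the terms with $Y_{\sigma-1}<p_0\leq Y_\sigma$, where $\ell<\sigma\leq\tau'$. For $p\mid s$, put $\omega_p=t_p$ if $p\mid u$ and $\omega_p=t_p^2$ if $p\mid dw$. Define $\omega_p'$ in the same way from the second factorization. Give each prime $p\neq p_0$ of $s$ the weight $\omega_p$ if $p>Y_\sigma$, and $\omega_p\omega_p'/\mu_p$ if $p\leq Y_\sigma$. With $L=(t+4t^2)\log t$, the type conditions show that the product of the weights is
\[ \approx\exp\Bigl(\int L+\int_0^\sigma(L-\mu\log\mu)\Bigr).\]

A prime above $Y_\sigma$ has three possible placements, and a prime below it has at most nine. In both cases the total weight is at most $\mu_p$. So the weighted sum of $p_0/s$, over all choices and placements of the primes other than $p_0$, is at most $\prod_{Y_\ell<p\leq y}(1+\mu_p/p)\ll\exp\int\mu$.

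The prime $p_0$ has six possible placements, and in each it occurs in $uw'/(u'w)$ with exponent $\pm1$ or $\pm2$. Given the other primes and its placement, \eqref{close} confines it to an interval whose endpoints have ratio at most $16$. The primes above $Y_{\sigma-1}$ in such an interval have reciprocal sum $O(e^{-\sigma})$. Hence
\[ \Sigma\lesssim\sum_{\ell<\sigma\leq\tau'}\exp\Bigl(\int(\mu-L)+\int_0^\sigma(\mu\log\mu-L-1)\Bigr).\]
On the last three intervals, $\mu\log\mu-L-1$ takes the values $\frac32\log2-1$, $Q(\xi)$ and $3\log3-1$, all of which are positive. So the term $\sigma=\tau'$ is the largest. Inserting this in \eqref{T}, and using the identity $\mathcal E=\mu-L-Q(t)-2$, we obtain
\begin{equation}\label{second}
T\lesssim N\exp\int(2\mathcal E+Q(\mu)).
\end{equation}

By Tur\'an's theorem applied to the line graph, there is a matching of size at least $E^2/(E+T)$. By \eqref{first} and \eqref{second}, $E^2\gtrsim NPT$. By \eqref{degree},
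\[ \int(\mathcal E+Q(\mu))=\bigl(-2+999(\log4-\tfrac32)+1000(3\log3-1)\bigr)\ell>0,\]
so \eqref{first} also gives $E\gtrsim NP$. The matching therefore has size $\gtrsim NP$.
\end{proof}

We can now pass to the error term, which we denote by $\Delta(x)=f(x)/x-\alpha$.

\begin{lemma}\label{abel}
Suppose $k\not\equiv3\pmod6$. For large $\tau$ and $\delta=\tau e^{-\tau}$, we have
\[ \delta\int_1^\infty\Delta(x)x^{-1-\delta}\,dx\geq\exp\bigl(-\theta\tau-O(\tau^{3/4})\bigr).\]
\end{lemma}

\begin{proof}
Use case (II), with $h=1$ if $k$ is even and $h=2$ if $\gcd(k,6)=1$. Then $hm$ has no neighbour in its block. Since $kh$ is even, $hm$ and $hm'$ are adjacent for each pair in Lemma~\ref{matching}.

Let $A\subseteq[1,N]$ be an independent set of size $f(N)$. From each pair we can choose an element $m$ with $hm\notin A$; let $R'$ be the set of these. Because $\tau^{2/3}=o(\ell)$, Lemmas~\ref{boundary} and~\ref{matching} give $|\partial|\leq|R'|/2$. By Lemma~\ref{insert} with $j=h$, for all large $N$ there is a set $A'\subseteq[1,N]$ with no edge of level at most $\tau$ and
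\begin{equation}\label{excess}
|A'|\geq f(N)+N\exp\bigl(-\theta\tau-O(\tau^{3/4})\bigr).
\end{equation}

We now bound $|A'|$ from above by averaging over dilations. Put $J(m)=\prod_{p\mid m}(1-p^{-\delta})$. This function takes values in $[0,1]$, has mean value $1/\zeta(1+\delta)\leq\delta$, and satisfies $\sum_{sm=n}s^{-\delta}J(m)=1$ for every $n$. Thus
\[ |A'|=\sum_{m\leq N}J(m)\sum_{s\in A'_m}s^{-\delta},\qquad\text{where }A'_m=\{s: sm\in A'\}.\]
Write $x=N/m$. If $x\leq Y_\tau/2$, then $A'_m$ is independent, since every edge in $[1,x]$ has level at most $\tau$. So for every $m$,
\[ \sum_{s\in A'_m}s^{-\delta}\leq x^{-\delta}|A'_m|+\int_0^x(s^{-\delta}-x^{-\delta})\,ds\leq H(x),\]
where
\[ H(x)=x^{-\delta}\bigl(f(x)+2\delta x+x\mathbf 1_{x>Y_\tau/2}\bigr).\]
The function $H$ is piecewise continuous and $O(x^{1-\delta})$, so as $N\to\infty$,
\[ \frac1N\sum_{m\leq N}J(m)H(N/m)\longrightarrow\frac1{\zeta(1+\delta)}\int_1^\infty H(x)\frac{dx}{x^2}\leq\alpha+\delta\int_1^\infty\Delta(x)x^{-1-\delta}\,dx+2\delta+(Y_\tau/2)^{-\delta}.\]
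The last two terms are $O(\tau e^{-\tau})$. Comparing with \eqref{excess} proves the lemma.
\end{proof}

Lemma~\ref{abel} already shows that $\theta$ cannot be increased. For the more precise assertions in the theorem, we need the logarithmic average of $\Delta$ to be essentially monotone.

\begin{lemma}\label{monotone}
There is a constant $C_0>0$ such that the function
\[ M(r)=\frac1r\Bigl(C_0+\int_0^r\Delta(e^s)\,ds\Bigr)\qquad(r>0)\]
is nonincreasing and satisfies $\Delta(e^r)\leq M(r)$.
\end{lemma}

\begin{proof}
Let $A\subseteq[1,x]$ be independent of size $f(x)$, and let $\mathcal J$ be the set of integers at which $f$ jumps. With $\Lambda$ the von Mangoldt function and $\psi$ its summatory function, we have
\[ f(x)\log x-O(x)\leq\sum_{n\in A}\sum_{m\mid n}\Lambda(m)\leq\sum_{m\leq x}\Lambda(m)f(x/m)=\sum_{s\in\mathcal J,\ s\leq x}\psi(x/s).\]
By the prime number theorem in the form $\psi(x)=x+O(x/(\log2x)^2)$, the last sum is
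\[ x\sum_{s\in\mathcal J,\ s\leq x}\frac1s+O(x)=x\int_1^xf(s)\frac{ds}{s^2}+O(x).\]
Taking $x=e^r$ gives $\Delta(e^r)\leq M(r)$ for a suitable $C_0$. Then $rM'(r)=\Delta(e^r)-M(r)\leq0$ away from the jumps of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) and computability are Lemma~\ref{asymptotic}. Lemma~\ref{gain} with $A=\varnothing$ and $j=h=1$ gives $\alpha_k>0$.

For (2), suppose first that $\gcd(k,6)=1$. The odd numbers are independent, and $1,2$ are not adjacent. So Lemma~\ref{gain} applies with $A$ the set of odd numbers up to $N$ and $j=h=2$, giving $\alpha_k>\frac12$.

Now let $k=2$, and take $A=A_N$, $j=10$ and $h=15$. The only neighbour of $10$ in $[1,15]$ is $15$. For $m\in R$, the numbers $10m,15m\leq N$ are adjacent and have equally many prime factors, so neither lies in $A_N$. Lemma~\ref{gain} gives $f_2(N)\geq|A_N|+c_{15}N$ for large $N$.

For (3), part (1) gives $M(r)\ll r^{-\theta}$ for $r\geq1$. In particular $M$ decreases to $0$, so it is nonnegative. Integrating by parts and splitting the integral at $r\geq1$, we have
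\[ \delta\int_1^\infty\Delta(x)x^{-1-\delta}\,dx=\delta^2\int_0^\infty(sM(s)-C_0)e^{-\delta s}\,ds\leq M(r)+O(\delta^2r^{2-\theta}).\]
Fix $\epsilon>0$ and apply Lemma~\ref{abel} with $\tau=\lceil(1+\epsilon)\log r\rceil$, so that $\delta=r^{-1-\epsilon+o(1)}$. This gives
\[ M(r)\geq r^{-(1+\epsilon)\theta+o(1)}-r^{-\theta-2\epsilon+o(1)}.\]
The first term dominates and $\epsilon$ is arbitrary, so $M(r)=r^{-\theta+o(1)}$. Taking $r=\log X$ proves the formula for the logarithmic average.

Finally, put $r=\log x=e^\rho$. By Lemma~\ref{monotone},
\[ -\frac{d}{d\rho}\log M(r)=1-\frac{\Delta(x)}{M(r)}\geq0,\]
and the integral of this over $1\leq\rho\leq\rho_0$ is $(\theta+o(1))\rho_0$. Hence the set of $\rho$ with $\Delta(x)\leq M(r)/\rho$ has upper density at most $\theta$. Outside this set we have $M(r)/\rho<\Delta(x)\leq M(r)$, and so $\Delta(x)=(\log x)^{-\theta+o(1)}$.
\end{proof}

\end{document}
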